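\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular $\Phi$-Laplacian problems: a short proof]{Two solutions for singular
$\Phi$-Laplacian problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Candito, Guarnotta, and Livrea on the existence
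of two $C^{1,\tau}$ solutions to a parametric singular problem for the $\Phi$-Laplacian.
The reaction is truncated at a multiple of the distance from the boundary, and an explicit
barrier shows that the truncation is inactive on solutions. One estimate for the Newtonian
kernel handles the singular term, both in the variational argument and in the regularity
proof. The two solutions are told apart by the sign of their energy.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the Dirichlet problem
\begin{equation}
\label{P}
\tag{${\rm P}_{\lambda,f}$}
\left\{
\begin{alignedat}{2}
-\Delta_\Phi u &= \lambda f(x,u) \quad &&\mbox{in} \;\; \Omega, \\
u &> 0 \quad &&\mbox{in} \;\; \Omega, \\
u &= 0 \quad &&\mbox{on} \;\; \partial \Omega.
\end{alignedat}
\right.
\end{equation}
Here $\Omega\subseteq\R^N$, $N\geq2$, is a bounded domain of class $C^2$, $\lambda>0$, and
the reaction $f:\Omega\times(0,+\infty)\to[0,+\infty)$ is of Carath\'eodory type. The
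operator is built from a positive function $a\in C^1(0,+\infty)$ by
\[
\Delta_\Phi u:=\Div A(\nabla u),\quad A(\xi):=a(|\xi|)\xi,\quad
\phi(t):=ta(t),\quad \Phi(t):=\int_0^t\phi(s)\ds .
\]

\begin{defi}
\label{soldef}
Let $h$ be measurable. A function $u\in X:=W^{1,\Phi}_0(\Omega)$ solves $-\Delta_\Phi u=h$
if
\[
hv\in L^1(\Omega)\quad\mbox{and}\quad
\int_\Omega A(\nabla u)\cdot\nabla v\dx=\int_\Omega hv\dx\quad\forall v\in X.
\]
A solution to \eqref{P} is an a.e.\ positive $u\in X$ for which this holds with
$h=\lambda f(\cdot,u)$.
\end{defi}

The following hypotheses are those of \cite{CGL}. The indices $i_\Psi,s_\Psi$ and the
conjugates $\overline\Psi,\Phi_*$ are recalled in Section 2. Conditions on $f$ are meant
for a.e.\ $x\in\Omega$.
\begin{itemize}
\item[\underline{${\rm H(a)_1}$}:]
$\displaystyle -1<\inf_{t>0}\frac{ta'(t)}{a(t)}\leq\sup_{t>0}\frac{ta'(t)}{a(t)}<+\infty$.
\item[\underline{${\rm H(a)_2}$}:]
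$\int_1^{+\infty}\Phi^{-1}(t)\,t^{-1-1/N}\dt=+\infty$ and $s_\Phi<i_{\Phi_*}$.
\item[\underline{${\rm H(f)_1}$}:] $f(x,s)\to+\infty$ as $s\to0^+$, uniformly in $x$.
\item[\underline{${\rm H(f)_2}$}:] For some $c_1,c_2>0$, $\gamma\in(0,1)$, and some Young
function $\Upsilon$ with $1<i_\Upsilon\leq s_\Upsilon<i_{\Phi_*}$,
\[
f(x,s)\leq c_1\overline\Upsilon^{-1}(\Upsilon(s))+c_2s^{-\gamma}\quad\forall s>0.
\]
\item[\underline{${\rm H(f)_3}$}:] For some $R>0$ and $\mu>s_\Phi$,
\[
\mu F(x,t)\leq tf(x,t)\quad\forall t\geq R,\qquad\mbox{where}\quad
F(x,t):=\int_R^tf(x,s)\ds .
\]
\end{itemize}

\begin{rmk}
\label{nondegrmk}
Taken literally, ${\rm H(f)_3}$ allows $F\equiv0$, and then the two-solution theorem can
fail; see Example \ref{ex1}. The proof in \cite{CGL} excludes this case tacitly: it needs
the coefficient $c_{\overline R}=F(x,\overline R)/\overline R^\mu$ in
\cite[Lemma 4.6]{CGL} to be positive, as in the usual Ambrosetti-Rabinowitz condition. We
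make the requirement explicit, in its weakest form:
\begin{equation}
\label{nondeg}
f\ \mbox{does not vanish a.e.\ in}\ \Omega\times(R,+\infty).
\end{equation}
\end{rmk}

Our purpose is to give a short proof of the main result of Candito, Guarnotta, and Livrea
\cite[Theorem 4.8]{CGL}: \emph{under these hypotheses, there is $\lambda^*>0$ such that
\eqref{P} has two distinct solutions in $C^{1,\tau}_0(\overline\Omega)$ for every
$\lambda\in(0,\lambda^*)$.} This is Theorem \ref{second} below. On the way we recover
the regularity of all solutions (Theorem \ref{holder}) and the existence of one solution
without ${\rm H(f)_3}$ (Theorem \ref{first}). No range of parameters is lost; see Remark
\ref{range}.

For the $p$-Laplacian, pairs of solutions to singular problems were found in
\cite{PS,GST,CGP} and, more recently, in \cite{CFL}; the survey \cite{GLM} has further
references. For the present setting, the only proof we know is that of \cite{CGL}, and we
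keep its outline: truncation, a local minimum, a mountain pass, then regularity. Most of
the machinery used there at each stage can be avoided, as follows.

First, no sub-solution is constructed. We truncate $f$ at $\epsilon d$, where $d$ is the
distance from $\partial\Omega$, and justify this by comparison with the explicit torsion
function of a ball (Lemma \ref{lower}). This replaces the auxiliary Dirichlet problems,
their $C^{1,\tau}$ estimates, the strong maximum principle, and the boundary point lemma.

Second, a function bounded by $d^{-\gamma}$ is the divergence of a H\"older continuous
field, given by an explicit integral (Lemma \ref{field}). This one fact replaces both the
Hardy inequality in Orlicz spaces and the boundary regularity theory for a singular Poisson
problem.

Third, a single level set of the principal part separates a minimizer of non-positive
energy from a mountain pass of positive energy. Hence there is no case distinction between
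$\Upsilon$ and $\Phi$, no abstract local minimum theorem, and no limiting case of the
Mountain Pass theorem. Convexity allows us to pass to the weak limit, so neither the
${\rm (S_+)}$ property nor the Palais-Smale condition is needed.

The individual devices are classical. Lemma \ref{lower} is a quantitative form of Hopf's
interior ball argument. Moving the singular term under the divergence is an idea from
\cite{GST,Hai}, also used in \cite{CGL}; our way of producing the field is a potential
estimate of Morrey type (cf.\ \cite[Sections 7.8--7.9]{GT}). Lemma \ref{bounded} is De
Giorgi's iteration, as in \cite{CGL}, with adaptively chosen levels. The form of
$\lambda^*$ comes from \cite{Bo,CGP}, and the convexity argument is in the spirit of
Minty's trick and of \cite{Sz}.

Besides standard facts on Sobolev-Orlicz spaces, we quote two results, both also needed in
\cite{CGL}: gradient regularity for non-singular equations (Theorem \ref{lieberman}) and
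the mountain pass principle (Theorem \ref{mp}). No lemma of \cite{CGL} is used.

\section{Preliminaries}

We write $d(x):={\rm dist}(x,\partial\Omega)$, $d_\Omega:={\rm diam}\,\Omega$,
$u_\pm:=\max\{\pm u,0\}$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The letter $C$
denotes positive constants that may change from line to line. For a Young function $\Psi$
we set
\[
\overline\Psi(t):=\max_{s\geq0}\{st-\Psi(s)\},\qquad
i_\Psi:=\inf_{t>0}\frac{t\Psi'(t)}{\Psi(t)},\qquad
s_\Psi:=\sup_{t>0}\frac{t\Psi'(t)}{\Psi(t)}.
\]
Integrating the last two definitions gives
\begin{equation}
\label{powers}
\Psi(1)\,t^{i_\Psi}\leq\Psi(t)\leq\Psi(1)\,t^{s_\Psi}\quad\forall t\geq1.
\end{equation}
The Sobolev conjugate $\Phi_*$ is defined by
$\Phi_*^{-1}(t):=\int_0^t\Phi^{-1}(s)s^{-1-1/N}\ds$, with the usual modification of $\Phi$
near zero if the integral diverges there.

From now on ${\rm H(a)_1}$--${\rm H(a)_2}$ and ${\rm H(f)_1}$--${\rm H(f)_2}$ are in force.
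We use the following standard facts; see \cite[Chapter 8]{AF} and
\cite[Lemmas 2.1 and A.3]{FIN}. The function $\phi$ is an increasing homeomorphism of
$[0,+\infty)$, the map $A$ is strictly monotone, and $1<i_\Phi\leq s_\Phi<+\infty$. With the
Luxemburg norm $\|u\|:=\|\nabla u\|_{L^\Phi(\Omega)}$, the space $X$ is a reflexive Banach
space, continuously embedded in $L^{\Phi_*}(\Omega)$. It contains the Lipschitz functions
vanishing on $\partial\Omega$, and it contains $(u-k)_+$ whenever $u\in X$ and $k\geq0$. The
functional
\[
H(u):=\int_\Omega\Phi(|\nabla u|)\dx
\]
is convex and of class $C^1$ on $X$, with
$\langle H'(u),v\rangle=\int_\Omega A(\nabla u)\cdot\nabla v\dx$, and
\begin{equation}
\label{modular}
\min\{\|u\|^{i_\Phi},\|u\|^{s_\Phi}\}\leq H(u)\leq\langle H'(u),u\rangle\leq s_\Phi H(u).
\end{equation}

Put $m:=i_{\Phi_*}$ and $q:=s_\Upsilon$. By \eqref{powers},
\begin{equation}
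\label{embed}
X\hookrightarrow W^{1,i_\Phi}_0(\Omega),\qquad X\hookrightarrow L^m(\Omega),\qquad
m>\max\{q,s_\Phi\}.
\end{equation}
Young's inequality gives $\overline\Upsilon^{-1}(\Upsilon(s))\leq2\Upsilon(s)/s$. Moreover,
$\Upsilon(s)/s$ is at most $\Upsilon(1)$ for $s\leq1$ and at most $\Upsilon(1)s^{q-1}$ for
$s\geq1$. Thus, for some $c_0>0$,
\begin{equation}
\label{growth}
f(x,s)\leq c_0\,(s^{-\gamma}+s^{q-1})\quad\forall s>0.
\end{equation}
Hypotheses ${\rm H(a)_2}$ and ${\rm H(f)_2}$ enter the proofs only through \eqref{embed}
and \eqref{growth}.

\begin{lemma}
\label{lower}
For every $\delta>0$ there exists $\epsilon_\delta>0$ with the following property. If
$u\in X$ solves $-\Delta_\Phi u=h$, where $h\geq0$ in $\Omega$ and $h\geq1$ in
$\{u<\delta\}$, then $u\geq\epsilon_\delta d$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Testing with $u_-$ gives $\langle H'(u_-),u_-\rangle\leq0$, so $u\geq0$. By the uniform
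interior ball condition, if $\rho>0$ is small then each $x\in\Omega$ lies in a ball
$B_\rho(y)\subseteq\Omega$ such that
\begin{equation}
\label{balls}
\rho-|x-y|=\min\{d(x),\rho\}.
\end{equation}
(Take $y=x$ if $d(x)\geq\rho$, and otherwise the ball tangent to $\partial\Omega$ at a point
nearest to $x$.) Fix such a $\rho$, so small that the function
\[
W(t):=\int_t^\rho\phi^{-1}(s/N)\ds,\quad 0\leq t\leq\rho,
\]
satisfies $W(0)<\delta$. Since $W$ is concave, $W(t)\geq W(0)(1-t/\rho)$.

Given $B:=B_\rho(y)\subseteq\Omega$, let $w(x):=W(|x-y|)$ in $B$ and $w:=0$ elsewhere. Then
$w\in X$ and $A(\nabla w)=-(x-y)/N$ in $B$. The function $v:=(w-u)_+\in X$ vanishes outside
$B\cap\{u<\delta\}$. Integrating by parts,
\[
\int_{\{w>u\}}\big(A(\nabla w)-A(\nabla u)\big)\cdot(\nabla w-\nabla u)\dx
=-\int_\Omega\frac{x-y}{N}\cdot\nabla v\dx-\int_\Omega hv\dx=\int_\Omega(1-h)v\dx\leq0.
\]
Strict monotonicity forces $v=0$. Hence $u(x)\geq W(0)(1-|x-y|/\rho)$ for a.e.\
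$x\in\Omega$. By using a countable dense set of centers $y$, we can take the exceptional
null set independent of $y$. Now \eqref{balls} yields
$u\geq W(0)\min\{d/\rho,1\}\geq W(0)\,d/d_\Omega$.
\end{proof}

\begin{lemma}
\label{field}
Let $h$ be measurable with $|h|\leq Cd^{-\beta}$, $\beta\in(0,1)$, and let
$\alpha\in(0,1-\beta)$. Then there exists $V\in C^{0,\alpha}(\overline\Omega;\R^N)$ such
that
\begin{equation}
\label{div}
\int_\Omega hv\dx=\int_\Omega V\cdot\nabla v\dx\quad\forall v\in C^1_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Near $\partial\Omega$, in finitely many charts, $\Omega=\{y_N>\psi(y')\}$ and $d(y)$ is
comparable to $y_N-\psi(y')$. Away from $\partial\Omega$, $d^{-\beta}$ is bounded.
Integrating first in $y_N$, we get $\int_{\Omega\cap B_r(x)}d^{-\beta}\dy\leq Cr^{N-\beta}$
for all $x\in\overline\Omega$ and $r>0$. Summing over dyadic annuli centered at $x$,
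\begin{equation}
\label{morrey}
\sup_{x\in\overline\Omega}\int_\Omega\frac{|h(y)|}{|y-x|^{N-1+\alpha}}\dy
\leq C\sum_{j\geq0}2^{-j(1-\alpha-\beta)}<+\infty.
\end{equation}
Let $E(z):=z/(|\mathbb S^{N-1}|\,|z|^N)$ and
\[
V(x):=\int_\Omega E(y-x)\,h(y)\dy .
\]
By \eqref{morrey}, $V$ is well defined and bounded. The formula
$v(y)=\int_\Omega E(y-x)\cdot\nabla v(x)\dx$ (see \cite[Lemma 7.14]{GT}) and Fubini's
theorem give \eqref{div}. Finally, for $0<|z|\leq|z'|$,
\[
|E(z)-E(z')|\leq C\,|z-z'|^\alpha\,|z|^{1-N-\alpha}.
\]
This follows from the mean value theorem if $|z-z'|\leq|z|/2$, and from
$|E(z)|+|E(z')|\leq C|z|^{1-N}$ otherwise. Together with \eqref{morrey}, it gives
$|V(x)-V(x')|\leq C|x-x'|^\alpha$.
\end{proof}

We can now truncate the reaction. Given $\lambda>0$, use ${\rm H(f)_1}$ to fix $\delta>0$
such that
\begin{equation}
\label{delta}
\lambda f(x,s)\geq1\quad\forall s\in(0,\delta).
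\end{equation}
For $0<\epsilon<\min\{\epsilon_\delta,\delta/d_\Omega\}$ and $s\in\R$, define
\[
\hat f(x,s):=f\big(x,\max\{s,\epsilon d(x)\}\big),\qquad
\hat F(x,s):=\int_0^s\hat f(x,t)\dt .
\]

\begin{lemma}
\label{untruncate}
If $u\in X$ solves $-\Delta_\Phi u=\lambda\hat f(\cdot,u)$, then $u$ is a solution to
\eqref{P}.
\end{lemma}

\begin{proof}
In $\{u<\delta\}$ one has $0<\max\{u,\epsilon d\}<\delta$, so
$\lambda\hat f(\cdot,u)\geq1$ there. Lemma \ref{lower} gives $u\geq\epsilon d>0$, whence
$\hat f(\cdot,u)=f(\cdot,u)$.
\end{proof}

\begin{lemma}
\label{reaction}
The maps
\[
b(u,v):=\int_\Omega\hat f(x,u)v\dx,\qquad K(u):=\int_\Omega\hat F(x,u)\dx
\]
are well defined and sequentially weakly continuous on $X\times X$ and $X$, respectively.
Moreover, $K\in C^1(X)$ and $K'(u)=b(u,\cdot)$.
\end{lemma}

\begin{proof}
Fix $p>1$ so close to $1$ that $p\leq i_\Phi$, $p\gamma<1$, and $pq\leq m$. Lemma
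\ref{field} with $h=d^{-p\gamma}$ gives, for $v\in C^\infty_c(\Omega)$,
\[
\|d^{-\gamma}v\|_p^p=\int_\Omega V\cdot\nabla(|v|^p)\dx
\leq C\|v\|_p^{p-1}\|\nabla v\|_p\leq C\|v\|^p .
\]
By density and Fatou's lemma, $\|d^{-\gamma}v\|_p\leq C\|v\|$ for all $v\in X$. From
\eqref{growth} we have $0\leq\hat f(x,s)\leq C(d(x)^{-\gamma}+|s|^{q-1})$, with $C$
depending on $\epsilon$. So H\"older's inequality and \eqref{embed} yield
\begin{equation}
\label{Lp}
\|\hat f(\cdot,u)v\|_p\leq C\big(\|d^{-\gamma}v\|_p+\|u\|_{pq}^{q-1}\|v\|_{pq}\big)
\leq C\big(1+\|u\|^{q-1}\big)\|v\| .
\end{equation}
Let $u_n\rightharpoonup u$ and $v_n\rightharpoonup v$ in $X$. By Rellich's theorem,
$\hat f(\cdot,u_n)v_n\to\hat f(\cdot,u)v$ a.e.\ along a subsequence of any given
subsequence. These functions are bounded in $L^p(\Omega)$ with $p>1$, so Vitali's theorem
gives $b(u_n,v_n)\to b(u,v)$.

By Fubini's theorem, $K(u+v)-K(u)=\int_0^1b(u+tv,v)\dt$, and $K(0)=0$. Dominated
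convergence, based on \eqref{Lp}, then shows that $K$ is sequentially weakly continuous and
has G\^ateaux derivative $b(u,\cdot)$. Lastly, if $u_n\to u$ and $\|v_n\|\leq1$, then
$b(u_n,v_n)-b(u,v_n)\to0$, as one sees along weakly convergent subsequences of $\{v_n\}$.
Thus $K'$ is continuous.
\end{proof}

\section{Regularity of solutions}

We rely on the following result about equations without singular terms.

\begin{thm}
\label{lieberman}
Assume ${\rm H(a)_1}$, and let $V\in C^{0,\alpha}(\overline\Omega;\R^N)$ with
$\alpha\in(0,1)$. If $u\in X\cap L^\infty(\Omega)$ satisfies $\Div(A(\nabla u)-V)=0$ in the
sense of distributions, then $u\in C^{1,\tau}(\overline\Omega)$ for some $\tau\in(0,1)$.
\end{thm}

This is Lieberman's theorem \cite[Theorem 1.7]{L} in its version up to the boundary, of
which a complete proof is given in \cite[Corollary 1.4]{An}. The structure conditions there
hold for the field $A(\xi)-V(x)$. Indeed, it is H\"older continuous in $x$, uniformly in
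$\xi$, and its Jacobian in $\xi$ is symmetric, with eigenvalues $a(|\xi|)$ and
$\phi'(|\xi|)$, which are comparable by ${\rm H(a)_1}$.

\begin{lemma}
\label{bounded}
Every solution $u$ to \eqref{P} belongs to $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Set $z(k):=\|(u-k)_+\|_m$, which decreases to $0$ as $k\to+\infty$. For $l\geq1$, test the
equation with $v:=(u-l)_+$. By \eqref{modular}, \eqref{growth}, and $q<m$,
\[
\min\{\|v\|^{i_\Phi},\|v\|^{s_\Phi}\}\leq\langle H'(v),v\rangle
=\lambda\int_\Omega f(x,u)v\dx\leq C\int_{\{u>l\}}u^m\dx .
\]
For large $l$ the right-hand side is less than $1$, so $\|v\|<1$, and \eqref{embed} gives
$z(l)^{s_\Phi}\leq C\int_{\{u>l\}}u^m\dx$. If $l=(1+t)k$ with $t\in(0,1]$, then
$u\leq2(u-k)/t$ in $\{u>l\}$. Therefore, for all large $k$ and all $t\in(0,1]$,
\[
z((1+t)k)\leq C\big(z(k)/t\big)^{\nu},\qquad\nu:=m/s_\Phi>1.
\]
Pick $\theta\in(0,1)$ with $(1-\theta)\nu>1$ and take $t=z(k)^\theta$. Since $z(k)\to0$,
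there exists $k_0\geq1$ such that $z(k_0)\leq1$ and
\[
z\big((1+z(k)^\theta)k\big)\leq z(k)/2\quad\forall k\geq k_0
\]
(trivially so if $z(k)=0$). Define $k_{n+1}:=(1+z(k_n)^\theta)k_n$. Then
$z(k_n)\leq2^{-n}$, and consequently
$k_n\leq M:=k_0\prod_{j\geq0}(1+2^{-j\theta})<+\infty$ for all $n$. Hence $z(M)=0$, that
is, $u\leq M$.
\end{proof}

\begin{thm}
\label{holder}
Under ${\rm H(a)_1}$--${\rm H(a)_2}$ and ${\rm H(f)_1}$--${\rm H(f)_2}$, every solution $u$
to \eqref{P} lies in $C^{1,\tau}_0(\overline\Omega)$ for some $\tau\in(0,1)$.
\end{thm}

\begin{proof}
By \eqref{delta} and Lemmas \ref{lower} and \ref{bounded},
$\epsilon_\delta d\leq u\leq M$. Then \eqref{growth} gives
$0\leq\lambda f(\cdot,u)\leq Cd^{-\gamma}$. Lemma \ref{field} provides a H\"older
continuous $V$ with $\Div(A(\nabla u)-V)=0$, and Theorem \ref{lieberman} applies.
\end{proof}

\section{Existence and multiplicity results}

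We use the mountain pass principle in the form that requires no compactness; see
\cite[Theorem 4.3]{MW}.

\begin{thm}
\label{mp}
Let $J$ be a $C^1$ functional on a Banach space $X$, let $e\in X$, and let
$c:=\inf_g\max_{t\in[0,1]}J(g(t))$, where $g$ ranges over the continuous paths from $0$ to
$e$. If $c>\max\{J(0),J(e)\}$, then there is a sequence $\{u_n\}$ with $J(u_n)\to c$ and
$J'(u_n)\to0$ in $X^*$.
\end{thm}

Define
\begin{equation}
\label{lambdastar}
\begin{gathered}
G(x,t):=\int_0^tf(x,s)\ds,\qquad
\sigma(r):=\sup_{H(u)\leq r}\int_\Omega G(x,|u|)\dx,\\
\lambda^*:=\sup_{r>0}\frac{r}{\sigma(r)}.
\end{gathered}
\end{equation}
By \eqref{growth}, $G(x,t)\leq C(1+t^q)$. So $0<\sigma(r)<+\infty$, thanks to
${\rm H(f)_1}$, \eqref{modular}, and \eqref{embed}, and $\lambda^*\in(0,+\infty]$.

Fix $\lambda\in(0,\lambda^*)$ and $r>0$ with $\lambda\sigma(r)<r$, and consider
\[
J:=H-\lambda K\in C^1(X).
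\]
By Lemmas \ref{untruncate} and \ref{reaction} and Theorem \ref{holder}, \emph{every
critical point of $J$ is a solution to \eqref{P} in $C^{1,\tau}_0(\overline\Omega)$}. It
remains to choose $\epsilon$. For all $s\in\R$,
\begin{equation}
\label{Fhat}
\hat F(x,s)\leq G(x,|s|)+\epsilon d(x)f(x,\epsilon d(x))\leq G(x,|s|)+\omega_\epsilon,
\end{equation}
where $\omega_\epsilon:=c_0[(\epsilon d_\Omega)^{1-\gamma}+(\epsilon d_\Omega)^q]\to0$ as
$\epsilon\to0^+$. We take $\epsilon$ so small that
$\eta:=r-\lambda(\sigma(r)+\omega_\epsilon|\Omega|)>0$ and, when ${\rm H(f)_3}$ is assumed,
$\epsilon d_\Omega<R$. Then
\begin{equation}
\label{wall}
J(0)=0<\eta\leq J(u)\quad\mbox{whenever}\;\;H(u)=r.
\end{equation}

\begin{thm}
\label{first}
Assume ${\rm H(a)_1}$--${\rm H(a)_2}$ and ${\rm H(f)_1}$--${\rm H(f)_2}$. For every
$\lambda\in(0,\lambda^*)$, problem \eqref{P} has a solution
$u_\lambda\in C^{1,\tau}_0(\overline\Omega)$ with $H(u_\lambda)<r$ and
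$J(u_\lambda)\leq0$.
\end{thm}

\begin{proof}
The set $\{H\leq r\}$ is convex, closed, and bounded, and $J$ is sequentially weakly lower
semi-continuous. So $J$ attains its minimum over this set at some $u_\lambda$, and
$J(u_\lambda)\leq J(0)=0$. By \eqref{wall}, $H(u_\lambda)<r$. Thus $u_\lambda$ is a local
minimizer, hence a critical point, of $J$.
\end{proof}

\begin{rmk}
\label{range}
The proof of \cite[Theorem 4.4]{CGL} admits $\lambda$ when $\lambda\kappa(r)<1$ for some
$r>0$. There $r\kappa(r)=C_1|\Omega|+C_2\sup_{H(u)\leq r}\int_\Omega\Upsilon(|u|)\dx$, with
constants for which $G(x,t)\leq C_1+C_2\Upsilon(t)$. Hence $\sigma(r)\leq r\kappa(r)$, and
every such $\lambda$ belongs to $(0,\lambda^*)$.
\end{rmk}

\begin{lemma}
\label{limit}
Assume also ${\rm H(f)_3}$. If $J(u_n)\to c\in\R$ and $J'(u_n)\to0$, then $J$ has a
critical point $u$ with $J(u)=c$.
\end{lemma}

\begin{proof}
We claim that
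\[
\mu\hat F(x,s)-s\hat f(x,s)\leq\mu\hat F(x,R)\quad\forall s\in\R.
\]
For $s\leq0$ the left-hand side equals $(\mu-1)s\hat f(x,s)\leq0$. For $0\leq s\leq R$ it is
enough to use $\hat f\geq0$. For $s\geq R$ one has $\hat f=f$ and
$\hat F(x,s)=\hat F(x,R)+F(x,s)$, so ${\rm H(f)_3}$ applies. This proves the claim. Since
$\hat F(\cdot,R)$ is bounded by \eqref{Fhat}, we deduce from \eqref{modular} that
\[
(\mu-s_\Phi)H(u_n)\leq\mu J(u_n)-\langle J'(u_n),u_n\rangle+C\leq C(1+\|u_n\|).
\]
As $H(u_n)\geq\|u_n\|^{i_\Phi}-1$ and $i_\Phi>1$, the sequence is bounded, and we may suppose
$u_n\rightharpoonup u$.

For every $v\in X$, convexity of $H$ gives
\[
H(v)\geq H(u_n)+\langle H'(u_n),v-u_n\rangle=H(u_n)+\lambda b(u_n,v-u_n)+o(1).
\]
By Lemma \ref{reaction}, $H(u_n)\to\ell:=c+\lambda K(u)$ and
\begin{equation}
\label{subdiff}
H(v)\geq\ell+\lambda b(u,v-u)\quad\forall v\in X.
\end{equation}
Taking $v=u$ gives $H(u)\geq\ell$, while weak lower semi-continuity gives $H(u)\leq\ell$. So
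$H(u)=\ell$, that is, $J(u)=c$. Now \eqref{subdiff} says that $u$ minimizes
$H-\lambda b(u,\cdot)$, whence $H'(u)=\lambda K'(u)$.
\end{proof}

\begin{thm}
\label{second}
Assume ${\rm H(a)_1}$--${\rm H(a)_2}$, ${\rm H(f)_1}$--${\rm H(f)_3}$, and \eqref{nondeg},
and let $\lambda^*$ be as in \eqref{lambdastar}. For every $\lambda\in(0,\lambda^*)$,
problem \eqref{P} has two distinct solutions in $C^{1,\tau}_0(\overline\Omega)$, for some
$\tau\in(0,1)$.
\end{thm}

\begin{proof}
Set $F(x,t):=0$ for $0\leq t<R$, so that $\hat F(x,t)\geq F(x,t)$ for all $t\geq0$. By
${\rm H(f)_3}$, the function $t\mapsto t^{-\mu}F(x,t)$ is non-decreasing. Hence so is
$t\mapsto t^{-\mu}\int_\Omega F(x,td(x))\dx$, and by \eqref{nondeg} the latter is positive
for large $t$. Since $d\in X$ and $|\nabla d|=1$ a.e., there is $c_3>0$ such that, for large
$t$,
\[
H(td)=|\Omega|\Phi(t),\qquad J(td)\leq|\Omega|\Phi(1)t^{s_\Phi}-c_3t^\mu .
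\]
As $\mu>s_\Phi$, we can choose $e:=td$ with $H(e)>r$ and $J(e)\leq0$.

Every path from $0$ to $e$ meets $\{H=r\}$. So, by \eqref{wall}, the level $c$ in Theorem
\ref{mp} satisfies $c\geq\eta>0=\max\{J(0),J(e)\}$. Theorem \ref{mp} and Lemma \ref{limit}
provide a critical point $v_\lambda$ of $J$ with $J(v_\lambda)=c>0\geq J(u_\lambda)$. Thus
$u_\lambda$ and $v_\lambda$ are distinct solutions, and both lie in
$C^{1,\tau}_0(\overline\Omega)$ for a suitable $\tau$.
\end{proof}

\appendix

\section{Examples}

The two examples below show that neither \eqref{nondeg} nor the restriction on $\lambda$ can
be dropped from Theorem \ref{second}. In both, $N\geq3$ and $a\equiv1$. Then
$\Delta_\Phi=\Delta$, $s_\Phi=2<2^*:=\frac{2N}{N-2}=i_{\Phi_*}$, and
${\rm H(a)_1}$--${\rm H(a)_2}$ hold.

\begin{ex}
\label{ex1}
Let $f(s):=(s^{-\gamma}-1)_+$. Then ${\rm H(f)_1}$--${\rm H(f)_3}$ hold with
$\Upsilon(t)=t^2$, $R=1$, and $F\equiv0$. Since $f$ is non-increasing, any two solutions
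$u,v$ satisfy
\[
\int_\Omega|\nabla(u-v)|^2\dx=\lambda\int_\Omega(f(u)-f(v))(u-v)\dx\leq0.
\]
So \eqref{P} has at most one solution, for every $\lambda>0$.
\end{ex}

\begin{ex}
\label{ex2}
Let $f(s):=s^{-\gamma}+s^{q-1}$ with $2<q<2^*$. All the hypotheses of Theorem \ref{second}
hold, with $\Upsilon(t)=t^q$, $\mu\in(2,q)$, and $R$ large. Since $f(s)>s$, testing with the
first Dirichlet eigenfunction of $-\Delta$ shows that solutions can exist only if $\lambda$
is less than the first eigenvalue.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AF}
R.A. Adams and J.J.F. Fournier, \textit{Sobolev spaces}, 2nd ed., Elsevier/Academic Press,
Amsterdam, 2003.
\bibitem{An}
C.A. Antonini, \textit{Local and global $C^{1,\beta}$-regularity for uniformly elliptic
quasilinear equations of $p$-Laplace and Orlicz-Laplace type}, arXiv:2601.07140 (2026).
\bibitem{Bo}
G. Bonanno, \textit{A critical point theorem via the Ekeland variational principle},
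Nonlinear Anal. \textbf{75} (2012), 2992--3007.
\bibitem{CFL}
P. Candito, G. Failla, and R. Livrea, \textit{Positive solutions for a $p$-Laplacian
equation with sub-critical singular parametric reaction term}, Z. Anal. Anwend. \textbf{44}
(2025), 145--164.
\bibitem{CGL}
P. Candito, U. Guarnotta, and R. Livrea, \textit{Existence of two solutions for singular
$\Phi$-Laplacian problems}, Adv. Nonlinear Stud. \textbf{22} (2022), 659--683. Statements
are cited as in arXiv:2206.15061.
\bibitem{CGP}
P. Candito, U. Guarnotta, and K. Perera, \textit{Two solutions for a parametric singular
$p$-Laplacian problem}, J. Nonlinear Var. Anal. \textbf{4} (2020), 455--468.
\bibitem{FIN}
N. Fukagai, M. Ito, and K. Narukawa, \textit{Positive solutions of quasilinear elliptic
equations with critical Orlicz-Sobolev nonlinearity on $\R^N$}, Funkcial. Ekvac.
\textbf{49} (2006), 235--267.
\bibitem{GST}
J. Giacomoni, I. Schindler, and P. Tak\'a\v{c}, \textit{Sobolev versus H\"older local
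minimizers and existence of multiple solutions for a singular quasilinear equation}, Ann.
Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 117--158.
\bibitem{GT}
D. Gilbarg and N.S. Trudinger, \textit{Elliptic partial differential equations of second
order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{GLM}
U. Guarnotta, R. Livrea, and S.A. Marano, \textit{Some recent results on singular
$p$-Laplacian equations}, arXiv:2207.02490 (2022).
\bibitem{Hai}
D.D. Hai, \textit{On a class of singular $p$-Laplacian boundary value problems}, J. Math.
Anal. Appl. \textbf{383} (2011), 619--626.
\bibitem{L}
G.M. Lieberman, \textit{The natural generalization of the natural conditions of
Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations
\textbf{16} (1991), 311--361.
\bibitem{MW}
J. Mawhin and M. Willem, \textit{Critical point theory and Hamiltonian systems}, Springer,
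New York, 1989.
\bibitem{PS}
K. Perera and E.A.B. Silva, \textit{Existence and multiplicity of positive solutions for
singular quasilinear problems}, J. Math. Anal. Appl. \textbf{323} (2006), 1238--1252.
\bibitem{Sz}
A. Szulkin, \textit{Minimax principles for lower semicontinuous functions and applications
to nonlinear boundary value problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{3} (1986), 77--109.
\end{thebibliography}

\end{document}
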